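\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{claim}[theorem]{\bf Claim}

\newcommand{\qed}{\hfill$\Box$}
\newcommand{\proof}{\noindent{\it Proof: }}
\newcommand{\Acc}{{\rm Acc}}
\newcommand{\LP}{{\rm LP}}
\newcommand{\val}{{\rm val}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\wh}[1]{\widehat{#1}}

\title{Distributed Scheduling on Tree Networks\\ Beyond the Ratio $e/(e-1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Several tree-networks are given on a common vertex set, and each of a number of processors can access some of them. Every processor wants to connect two vertices and earns a profit if it does so. Paths routed on the same network must be edge-disjoint, and the total profit is to be maximized. Chakaravarthy, Roy and Sabharwal gave a distributed $(7+\epsilon)$-approximation algorithm for this problem. The best sequential ratio known to us is $e/(e-1)\approx 1.582$.

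We make two contributions. First, we give a randomized distributed algorithm with ratio $e/(e-1)-\delta$, for a very small absolute constant $\delta>0$. It uses logarithmically many rounds, short messages and polynomial local computation, and its ratio is new even in the sequential setting. Second, we obtain the ratio $e/(e-1)+\epsilon$ in $O(\log D/\log\log D)$ rounds, where $D$ bounds the number of networks accessible to a processor. No constant ratio can be achieved in asymptotically fewer rounds. We also improve the distributed ratios for arbitrary bandwidth requirements and for line-networks with windows.
\end{abstract}

\section{Introduction}

A set of $m$ processors compete for the edges of $r$ networks, all defined on the same $n$ vertices. Each processor owns one demand, which consists of two end-points and a profit, and it can access only some of the networks. A solution picks some demands and routes each on a network accessible to its owner, so that demands on the same network use edge-disjoint paths. Finding the most profitable solution is the {\em unit height case} of the {\em throughput maximization problem}. In the {\em arbitrary height case}, a demand needs only a fraction of the bandwidth of an edge, called its height, and the heights on an edge may add up to at most $1$.

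We study the problem when every network is a tree. Different networks may be different trees. We write $N=mr$, and $D$ for a bound on the number of networks accessible to one processor. We begin with what is known in the sequential and the distributed settings.

\medskip\noindent
{\bf Sequential Algorithms: }For a single tree, Tarjan \cite{Tarjan} solved the unit height case exactly. Hence the problem with many trees is a separable assignment problem, and the LP rounding of Fleischer et al.\ \cite{FGMS} approximates it within $e/(e-1)$. The same ratio appears in earlier work on line-networks \cite{BCFN} and on identical directed trees of bounded degree \cite{EJ}. We know of no better ratio for tree-networks. An approximation scheme is impossible unless ${\rm P}={\rm NP}$, since two identical stars encode the maximum $2$-edge-colorable subgraph problem \cite{FOW}.

For separable assignment problems in general, $e/(e-1)$ is the limit of approximability \cite{FGMS}. Feige and Vondr\'ak \cite{FV} improved it by a tiny constant when the bins are knapsacks. It has also been improved for unweighted jobs with windows on identical machines \cite{ILM,AGTW}. These results do not cover our problem.

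\medskip\noindent
{\bf Distributed Algorithms: }In the distributed setting, two processors can exchange messages if they have a network in common. Panconesi and Sozio \cite{PS} treated line-networks in this model. Chakaravarthy, Roy and Sabharwal \cite{CRS} extended their primal-dual method to trees, and obtained the ratio $(7+\epsilon)$ for the unit height case. With Luby's maximal independent set algorithm \cite{Luby}, their algorithm takes $O(\log N\cdot\log n\cdot\log(p_{\max}/p_{\min}))$ rounds for fixed $\epsilon$, where $p_{\max}$ and $p_{\min}$ are the extreme profits. Its messages are about as long as the description of one demand.

If messages may be arbitrarily long, one can instead gather low-diameter clusters and solve each of them centrally \cite{GKM,CL}. With polynomial local computation this matches the sequential ratio up to $\epsilon$, but cannot improve it.

\medskip\noindent
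{\bf Our Contributions: }We keep the short messages and the polynomial local computation of \cite{CRS}, and go past the sequential ratio.
\begin{quote}
{\bf Main result}: There is an absolute constant $\delta>0$ such that the unit height case on tree-networks has a randomized distributed algorithm with approximation ratio $e/(e-1)-\delta$ that takes $O(\log N)$ rounds.
\end{quote}
The number of rounds depends neither on the size of the trees nor on the profits.

Our second result settles the round complexity as a function of $D$. The ratio $e/(e-1)+\epsilon$ can be achieved in $O(\log D/\log\log D)$ rounds, and every constant ratio requires $\Omega(\log D/\log\log D)$ rounds. The same number of rounds suffices for the ratio $e/(e-1)-\delta$ if the processors share a constant number of random bits. It suffices for the ratio $(1+\epsilon)$ if every network comes in a sufficiently large constant number of copies.

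The method also improves the other three ratios of \cite{CRS}. For trees with arbitrary heights, $(80+\epsilon)$ becomes $5.52$. For line-networks with windows, $(4+\epsilon)$ becomes $2.55$ in the unit height case, and $(23+\epsilon)$ becomes $5.52$ in the arbitrary height case. No lower bound on the heights is needed.

\medskip\noindent
{\bf Proof Techniques and Discussion: }The algorithm solves the configuration LP and then rounds the solution. To solve the LP, each demand announces a price, and also a cap on how much of it each network may take. The caps keep the networks from all rushing to the same demand, and a cap that binds is raised by a large factor. This trade-off between the step size and the number of rounds is in the spirit of the vertex cover algorithm of Bar-Yehuda et al.\ \cite{BCS}.

Rounding the networks independently loses the factor $e/(e-1)$ only when the LP values are small. Our main technical contribution is a procedure that rounds small values with almost no loss. It follows the pattern of the R\"odl nibble \cite{Rodl}: the networks act in batches, and demands that are still unserved bid more strongly in later batches. As in online edge coloring \cite{BSVW}, the bids are scaled to preserve the marginal probabilities.

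Bidding more strongly is harmless only if the unserved demands are spread evenly over each tree. We ensure this by letting each network accept a small fraction of many independent bids, which keeps the demands almost pairwise independent. A pruning lemma then shows that pairwise independence is enough, because each path has to pass only five tests, however long it is. Within that lemma, we treat small and large odd sets separately, as is usual in the rounding of matchings \cite{BDH,Dudeja}.

We do not determine the optimal ratio. Our proof gives only $\delta=10^{-22}$, with correspondingly large constants in the round bound. The main result thus shows that $e/(e-1)$ is not the right answer, and places the integrality gap of the LP between $4/3$ and $e/(e-1)-\delta$. Whether the gap equals $4/3$ remains open. Also, our ratios hold in expectation, while those of \cite{CRS} hold on every run. Feasibility and the round bounds do hold on every run.

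\section{Unit Height Case of Tree Networks: Problem Definition}

The input has a vertex set $V$ of size $n$, a collection of $r$ trees on $V$, and $m$ demands. We identify each demand with the processor that owns it. A demand $a$ has two end-points, a profit $p(a)>0$ and a set $\Acc(a)$ of accessible networks. The {\em members} of a network $T$ are the demands in $A(T)=\{a: T\in\Acc(a)\}$. A set of members is {\em independent in $T$} if their paths in $T$ are pairwise edge-disjoint.

A feasible solution chooses an independent set in every network, with no demand chosen twice. Its profit is the total profit of the chosen demands. A randomized algorithm has ratio $\alpha$ if its output is always feasible and has expected profit at least $1/\alpha$ times the optimum.

Two processors are neighbors if they are members of a common network. Computation proceeds in synchronous rounds. In each round a processor computes for polynomial time and sends $O(M+\log N)$ bits to each neighbor, where $M$ bits suffice to describe a demand. Processors and networks have identifiers of $O(\log N)$ bits. A processor initially knows its demand, its accessible networks and the identifiers of their members. It also knows $m$ and a bound $D\geq 16$ on $\max_a|\Acc(a)|$; we may take $D\leq\max\{r,16\}$. In the first round every processor sends its demand to its neighbors, so that each member of $T$ knows all the demands in $A(T)$.

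{\it Notation: }Fix a network $T$. For each member, attach a new leaf to each of its two end-points and extend its path to these leaves. This does not change which sets are independent, and now a path through a vertex $v\in V$ uses exactly two edges at $v$. Root $T$ at a vertex of $V$, and give the root a parent edge that no path uses. The {\em apex} of a member is the highest vertex on its path, and its {\em top edges} are its two edges at the apex.

For edges $f$ and $f'$, let $A(f)$ be the set of members whose paths use $f$, and let $A(f,f')=A(f)\cap A(f')$. For a vector $z$ and a set $X$ of demands, let $z(X)=\sum_{a\in X}z(a)$. A set $Q$ of nonnegative vectors is {\em down-closed} if $0\leq z'\leq z\in Q$ implies $z'\in Q$.

\section{LP and its Distributed Solution}

We first describe the LP and then show how the processors solve it.

\subsection{LP Formulation}

Let $P_T$ be the convex hull of the incidence vectors of the independent sets in $T$. It is down-closed. The LP has a vector $y_T$ for each network:
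\begin{eqnarray*}
\max\quad \val(y)&=&\sum_a p(a)\,y(a)\\
y(a)\;:=\sum_{T\in\Acc(a)}y_T(a)&\leq&1\qquad\mbox{for all demands $a$}\\
y_T&\in&P_T\qquad\mbox{for all networks $T$.}
\end{eqnarray*}
This is the configuration LP of \cite{FGMS}, written in terms of marginals. Its optimum is at least the optimum profit.

For $v\in V$, define a multigraph $G_v$ whose {\em nodes} are the edges of $T$ at $v$. Each member whose path passes through $v$ is a {\em link} of $G_v$, joining the two edges that it uses at $v$. A set of members is independent exactly when it forms a matching in every $G_v$. By Edmonds' theorem \cite{Edmonds}, a vector $z\geq0$ on the links is a convex combination of matchings of $G_v$ if and only if
\begin{eqnarray}
\label{eqn:deg}
z(A(f))&\leq&1\qquad\mbox{for every node $f$,}\\
\label{eqn:odd}
\sum_{\{f,f'\}\subseteq O}z(A(f,f'))&\leq&j\qquad\mbox{for every $j$ and every set $O$ of $2j+1$ nodes.}
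\end{eqnarray}
The next lemma is the polyhedral form of the decomposition behind Tarjan's algorithm.

\begin{lemma}
\label{lem:polytope}
A vector $z\geq0$ lies in $P_T$ if and only if it satisfies (\ref{eqn:deg}) and (\ref{eqn:odd}) at every $v\in V$. In polynomial time we can optimize a linear function over $P_T$ subject to upper bounds on the coordinates. Given $z\in P_T$, we can also sample in polynomial time an independent set that contains each member $a$ with probability $z(a)$.
\end{lemma}
\proof
The constraints are clearly necessary. Suppose they hold, and for each $v$ let $\mu_v$ be a distribution on matchings of $G_v$ with marginals $z$. We sample one matching per vertex, from the root down.

Let $g$ be the parent edge of a vertex $v$ other than the root. The matching at the parent contains at most one member of $A(g)$, and it contains $a\in A(g)$ with probability $z(a)$. The same is true of a matching drawn from $\mu_v$. Draw the matching at $v$ from $\mu_v$, conditioned on having the same intersection with $A(g)$ as the matching at the parent. By induction, its unconditional distribution is $\mu_v$. All the vertices along a path agree on whether that path is chosen, so we obtain an independent set with marginals $z$.

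The constraints can be separated in polynomial time \cite{PR}. The ellipsoid method therefore solves the optimization problem and finds distributions $\mu_v$ of polynomial support \cite{GLS}.
\qed

\medskip\noindent
{\bf Remark: }The integrality gap is at least $4/3$. Take four demands $a,b,c,d$ of profit $1$ with distinct end-points, and two networks accessible to all of them. Each network has a center adjacent to four vertices $1,2,3,4$, from which the end-points hang as leaves. In the first network, the end-points of $a,b,c,d$ hang from $\{1,2\},\{3,4\},\{2,3\},\{4,1\}$, respectively. In the second, $b$ and $c$ trade places. The maximal independent sets are $\{a,b\},\{c,d\}$ in the first network and $\{a,c\},\{b,d\}$ in the second. So the LP has value $4$, while the optimum profit is $3$.

\subsection{Solving the LP}

The algorithm uses nothing about trees, and we will need it in greater generality. Replace each $P_T$ by a down-closed polytope $Q_T\subseteq[0,1]^{A(T)}$ known to the members of $T$. We assume that a linear function can be optimized over $Q_T$ in polynomial time, subject to upper bounds on the coordinates. Let $\LP$ denote the optimum of the resulting program.

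\begin{lemma}
\label{lem:solve}
For $0<\epsilon\leq1/8$, a deterministic algorithm finds a feasible $y$ with $\val(y)\geq(1-7\epsilon)\LP$ in $O(\epsilon^{-3}\log D/\log\log D)$ rounds. At the end, every member of $T$ knows $y_T$.
\end{lemma}
\proof
Set
\[
\kappa=\left\lceil\sqrt{\ln D}\,\right\rceil+2,\qquad B=\frac{2\kappa}{\epsilon},\qquad \eta=\frac{\epsilon}{B},\qquad
R=\left\lceil\frac{\ln D}{\epsilon\ln\kappa}+\frac{2}{\epsilon\eta}\right\rceil .
\]
Then $R=O(\epsilon^{-3}\log D/\log\log D)$. Each demand $a$ has a price $q(a)$ and a counter $k_T(a)$ for each $T\in\Acc(a)$, all initially zero. Let $W(a)=\sum_T\kappa^{k_T(a)}$. The following steps are performed in rounds $t=1,\ldots,R$.
\begin{enumerate}
\item Each demand $a$ sends two numbers to its neighbors: $\wh q(a)$, which is $q(a)$ rounded down to a multiple of $\epsilon$, and $\wh W(a)$, which is $W(a)$ rounded up to a power of two.
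\item Define the caps $c_T(a)=B\kappa^{k_T(a)}/\wh W(a)$ and the weights $w(a)=p(a)\max\{1-\wh q(a),0\}$. Using the same deterministic procedure, all the members of $T$ compute a vector $y^t_T$ that maximizes $w\cdot z$ over $\{z\in Q_T: z\leq c_T\}$. It is chosen to be zero wherever $w$ is zero.
\item The pair $(T,a)$ is {\em tight} if $y^t_T(a)=c_T(a)$. The counter of every tight pair goes up by one.
\item Each demand $a$ replaces $q(a)$ by $q(a)-\min\{q(a),\eta\}+\eta\sum_Ty^t_T(a)$.
\end{enumerate}
The output is the average of $y^1,\ldots,y^R$, divided by $1+\epsilon$. Every member of $T$ can keep track of all the counters $k_T(\cdot)$ by itself. Only the exponent of $\wh W(a)$ is sent, so the messages are short.

Fix a demand $a$. Let $q_t$ be its price at the start of round $t$, and put $s_t=\sum_Ty_T^t(a)$, $d_t=\min\{q_t,\eta\}$ and $Y=\sum_ts_t$. Thus $q_{t+1}=q_t+\eta s_t-d_t$. The caps of $a$ add up to at most $B$, so $\eta s_t\leq\epsilon$.

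{\it Feasibility: }If $q_t\geq1+\epsilon$, then $w(a)=0$ and $s_t=0$. Hence the price never exceeds $1+2\epsilon\leq2$. Since $q_{R+1}\geq\eta Y-\eta R$, we get $Y\leq R+2/\eta\leq(1+\epsilon)R$. So the output is feasible.

{\it Tight pairs: }In round $t$, the caps of the tight pairs of $a$ add up to at most $s_t$. Their terms in $W(a)$ therefore add up to at most $2W(a)s_t/B$, and $W(a)$ grows by a factor of at most $1+2\kappa s_t/B=1+\epsilon s_t$. At the end, $\kappa^{k_T(a)}\leq De^{\epsilon Y}$ for every $T$. As $\ln\kappa\geq1$, the number of rounds in which a given pair is tight is at most
\begin{equation}
\label{eqn:tight}
\frac{\ln D}{\ln\kappa}+\epsilon Y\leq3\epsilon R.
\end{equation}

{\it Prices: }Squaring the recurrence for $q_t$ and summing over $t$ gives
\[
0\leq q_{R+1}^2=2\sum_tq_t(\eta s_t-d_t)+\sum_t(\eta s_t-d_t)^2 .
\]
We have $(\eta s_t-d_t)^2\leq\epsilon(\eta s_t+d_t)$ and $\sum_td_t\leq\eta Y$, so the last sum is at most $2\epsilon\eta Y$. Hence $\sum_tq_td_t/\eta\leq\sum_tq_ts_t+\epsilon Y$. Let $y^*$ be an optimal solution of the LP. Considering the cases $q_t\geq\eta$ and $q_t<\eta$, we see that $y^*(a)q_t\leq q_td_t/\eta+\eta y^*(a)$. Therefore
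\begin{equation}
\label{eqn:price}
y^*(a)\sum_tq_t\leq\sum_tq_ts_t+\epsilon Y+\eta Ry^*(a).
\end{equation}

{\it Value: }Fix a round $t$ and a network $T$. Let $z\in Q_T$ be obtained from $y^*_T$ by setting the coordinates of the tight pairs to zero. A small enough step from $y^t_T$ towards $z$ respects all the caps, so $w\cdot z\leq w\cdot y^t_T$. Consequently,
\[
w\cdot y_T^*\leq w\cdot y^t_T+\sum_{a\,:\,(T,a)\ {\rm tight}}p(a)\,y^*_T(a).
\]
For each demand, $w(a)\geq p(a)(1-q_t)$ and $w(a)s_t\leq p(a)(1-q_t+\epsilon)s_t$. We sum over all networks and rounds and use (\ref{eqn:tight}). With $q_t$, $s_t$ and $Y$ referring to the demand $a$ of the summand, this gives
\[
\sum_ap(a)\,y^*(a)\sum_t(1-q_t)\leq\sum_ap(a)\sum_t(1-q_t+\epsilon)s_t+3\epsilon R\cdot\LP .
\]
Add (\ref{eqn:price}) multiplied by $p(a)$, for every $a$. The price terms cancel, and since $\eta\leq\epsilon$ we get
\[
(1-4\epsilon)R\cdot\LP\leq(1+2\epsilon)\sum_ap(a)Y .
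\]
So the output has value at least $\frac{1-4\epsilon}{(1+2\epsilon)(1+\epsilon)}\LP\geq(1-7\epsilon)\LP$.
\qed

\section{Two Rounding Procedures}

In this section $y$ is a feasible solution of the LP with the polytopes $P_T$. The first procedure gains when the values $y_T(a)$ are large, and the second when they are small. We describe them as if a network could compute and toss coins. Section \ref{sec:distributed} explains how its members do this for it.

\subsection{Independent Rounding}

Every network $T$ independently samples an independent set with marginals $y_T$, using Lemma \ref{lem:polytope}. A demand that is sampled by several networks keeps one of them. This is the rounding of \cite{FGMS}.

\begin{lemma}
\label{lem:indep}
Let $0\leq\theta\leq1$, and let $L(a)$ be the sum of those values $y_T(a)$ that exceed $\theta$. Independent rounding schedules $a$ with probability at least $(1-1/e)\,y(a)+\theta L(a)/11$.
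\end{lemma}
\proof
Since $1-x\leq\exp(-x-x^2/2)$ on $[0,1]$, the probability is
\[
1-\prod_T(1-y_T(a))\;\geq\;1-e^{-y(a)}+e^{-y(a)}\left(1-e^{-\theta L(a)/2}\right).
\]
For $x\in[0,1]$ we have $1-e^{-x}\geq(1-1/e)x\geq x/2$. The lemma follows from $y(a)\leq1$ and $4e<11$.
\qed

\subsection{Pruning}

The second procedure will produce a random vector that fluctuates around a point well inside $P_T$. We need to bring this vector back into $P_T$ while deleting each member with only a small probability. Testing all the constraints along a path would not do, since a long path is likely to meet a violated one.

Consider a member $a$ of $T$ with apex $v$ and top edges $f$ and $f'$. Let $g$ be the parent edge of $v$. The five {\em test sets} of $a$ are
\[
A(f),\qquad A(f'),\qquad A(f,f'),\qquad A(f,g),\qquad A(f',g).
\]

\begin{lemma}
\label{lem:prune}
Let $0<\epsilon<1$, $\tau=\epsilon^2/2$, $x\in(1-\epsilon)P_T$ and $z\geq0$. Call a member {\em safe} if $z(X)\leq x(X)+\tau$ for each of its test sets $X$. Let $z'$ agree with $z$ on the safe members and be zero elsewhere. Then $z'\in P_T$.
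\end{lemma}
\proof
We check the constraints of Lemma \ref{lem:polytope}. Let $f_0$ be an edge used by some safe member. Among the safe members using $f_0$, choose one whose apex $v$ is deepest. Let $f$ be its top edge that equals $f_0$ or lies above $f_0$. Every safe member using $f_0$ has its apex at $v$ or above $v$, and so it uses $f$. Hence
\begin{equation}
\label{eqn:load}
z'(A(f_0))\leq z(A(f))\leq1-\epsilon+\tau\leq1-\epsilon/2 .
\end{equation}
This proves (\ref{eqn:deg}).

Now fix $v\in V$ with parent edge $g$. We prove (\ref{eqn:odd}) by induction on $j$; the case $j=0$ is trivial. Let $O$ be a set of $2j+1$ nodes of $G_v$, and let its {\em weight} be the left side of (\ref{eqn:odd}) for $z'$. Call a node $f\neq g$ {\em anchored} if it is a top edge of some safe member with apex $v$.

{\it Case 1: }Some node $f\in O\setminus\{g\}$ is not anchored. Then every link at $f$ on which $z'$ is positive leads to $g$. If $g\notin O$, then $f$ contributes nothing, and the other $2j$ nodes have weight at most $j$ by (\ref{eqn:deg}). If $g\in O$, then removing $f$ and $g$ lowers the weight by at most $z'(A(g))\leq1$. The remaining $2j-1$ nodes have weight at most $j-1$ by induction.

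{\it Case 2: }Every node of $O\setminus\{g\}$ is anchored. Then every pair $\{f,f'\}\subseteq O$ satisfies
\[
z'(A(f,f'))\leq x(A(f,f'))+\tau .
\]
Indeed, if $f'=g$, then $A(f,g)$ is a test set of the safe member that anchors $f$. If neither node is $g$, then either $A(f,f')$ contains no safe member, or it is a test set of a safe member that it contains.

There are $j(2j+1)$ pairs, so the weight of $O$ is at most $(1-\epsilon)j+\tau j(2j+1)$. This is at most $j$ when $2j+1\leq2/\epsilon$. When $2j+1>2/\epsilon$, the weight is at most $(1-\epsilon/2)(2j+1)/2<j$ by (\ref{eqn:load}).
\qed

\subsection{Rounding Small Values}
\label{sec:small}

Let $1/\epsilon\geq8$ be a power of two, and set
\[
K=\frac{2^9}{\epsilon^6},\qquad\theta=\frac{\epsilon^2}{8K^2},\qquad\ell=\frac{2K}{\epsilon},\qquad\gamma=\frac{1-\epsilon/2}{\ell},\qquad u_i=1-(i-1)\gamma .
\]
Note that $u_i\geq\epsilon/2$ for $1\leq i\leq\ell+1$. Assume that $y_T(a)\leq\theta$ for all $T$ and $a$, and let $x=(1-\epsilon)y$.

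The procedure runs in $\ell$ epochs. Each network is assigned to one epoch, uniformly at random and $3$-wise independently. An epoch is {\em crowded} for a demand $a$ if the values $x_T(a)$ of the networks assigned to it add up to more than $\gamma$. Let $x'_T(a)=0$ if the epoch of $T$ is crowded for $a$, and $x'_T(a)=x_T(a)$ otherwise.

Initially all the demands are {\em live}. Epoch $i$ has three steps, each using fresh randomness.
\begin{enumerate}
\item Every live demand $a$ independently makes at most one bid. It bids for a network $T$ of epoch $i$ with probability $Kx'_T(a)/u_i$. It makes a {\em dummy} bid with the probability needed to bring the total to exactly $K\gamma/u_i$. This total is at most $2K/(\epsilon\ell)=1$.
\item Every network $T$ of epoch $i$ sets $z(a)=1/K$ for its bidders and $z(a)=0$ for its other members. It applies Lemma \ref{lem:prune} to $x_T$ and $z$, and samples an independent set with marginals $z'$. The sampled demands are scheduled on $T$, and they {\em retire}, that is, they stop being live.
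\item A demand that made a dummy bid, or that was not safe in the network it bid for, tosses a private coin. With probability $1/K$ it retires without being scheduled.
\end{enumerate}
Each network acts once and each demand is scheduled at most once, so the result is feasible. The dummy bids and the third step are there to make the retirement probabilities exact: given all the bids of an epoch, every bidder retires with probability $1/K$. Moreover, two bidders retire independently unless they bid for the same network.

\begin{lemma}
\label{lem:small}
If $y_T(a)\leq\theta$ for all $T$ and $a$, the procedure schedules each demand $a$ with probability at least $(1-\epsilon)^3y(a)$.
\end{lemma}
\proof
We first fix the assignment of networks to epochs, and hence $x'$.

\begin{claim}
\label{clm:pair}
At the start of epoch $i$, each demand is live with probability $u_i$. Any two distinct demands are both live with probability at most $(1+1/K)u_i^2$.
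\end{claim}

A live demand retires in epoch $i$ with probability $\gamma/u_i$, whatever happened earlier. This gives the first statement by induction. For the second, condition on any history in which $a$ and $b$ are live at the start of epoch $i$. If they bid for the same network, both retire with probability at most $1/K$. If they make any other two bids, both retire with probability $1/K^2$. So, summing over the networks of epoch $i$, both retire with probability at most
\[
\frac{\gamma^2}{u_i^2}+\frac1K\sum_T\frac{K^2x'_T(a)\,x'_T(b)}{u_i^2}\;\leq\;\frac{\gamma^2+K\theta\gamma}{u_i^2}.
\]
By inclusion-exclusion, both stay live with probability at most
\[
\frac{(u_i-\gamma)^2+K\theta\gamma}{u_i^2}\;\leq\;\frac{u_{i+1}^2}{u_i^2}\left(1+\frac{4K\theta\gamma}{\epsilon^2}\right)\;=\;\frac{u_{i+1}^2}{u_i^2}\left(1+\frac{\gamma}{2K}\right).
\]
Multiply over the epochs. Since $\ell\gamma\leq1$, the factors $1+\gamma/(2K)$ have product at most $e^{1/(2K)}\leq1+1/K$. The claim is proved.

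Now let $T$ be a network of epoch $i$, and let $z$ be its vector in Step 2. By Claim \ref{clm:pair}, for distinct members $b$ and $b'$,
\[
\E[z(b)]=x'_T(b),\qquad\E[z(b)^2]=\frac{x'_T(b)}{K},\qquad\E[z(b)z(b')]\leq\left(1+\frac1K\right)x'_T(b)\,x'_T(b').
\]
Fix a member $a$. For a test set $X$ of $a$, put $X^-=X\setminus\{a\}$. All the members of $X$ share an edge, so $x'_T(X^-)\leq1$. Therefore $z(X^-)$ has mean $x'_T(X^-)$ and variance at most $2/K$.

Let $F$ be the event that $z(X^-)>x'_T(X^-)+\tau/2$ for at least one test set $X$ of $a$. Since $z(a)\leq1/K\leq\tau/2$ and $x'_T\leq x_T$, the member $a$ is safe unless $F$ occurs. By Chebyshev's inequality,
\[
\Pr[F]\leq5\cdot\frac{2/K}{(\tau/2)^2}=\frac{160}{K\epsilon^4}.
\]
The event $F$ is determined by the earlier epochs and the bids of the other demands. Given these, $a$ bids for $T$ with probability at most $Kx'_T(a)/u_i$. Hence
\[
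\Pr[\mbox{$a$ bids for $T$ and is not safe}]\leq\frac{Kx'_T(a)}{\epsilon/2}\cdot\frac{160}{K\epsilon^4}\leq\epsilon Kx'_T(a).
\]
Overall, $a$ bids for $T$ with probability $Kx'_T(a)$, and a safe bidder is scheduled with probability $1/K$. So $a$ is scheduled on $T$ with probability at least $(1-\epsilon)x'_T(a)$.

It remains to average over the assignment to epochs. Condition on the epoch of $T$, and consider the sum of $x_{T'}(a)$ over the other networks $T'$ in that epoch. By $3$-wise independence, this sum has mean at most $(1-\epsilon)/\ell$ and variance at most $\theta/\ell$. The epoch is crowded for $a$ only if the sum exceeds its mean by more than $\epsilon/(2\ell)-\theta\geq\epsilon/(4\ell)$. By Chebyshev's inequality, this has probability at most $16\theta\ell/\epsilon^2=4/(K\epsilon)\leq\epsilon$.

Thus $\E[x'_T(a)]\geq(1-\epsilon)^2y_T(a)$, and $a$ is scheduled on $T$ with probability at least $(1-\epsilon)^3y_T(a)$. These events are disjoint for different networks, and the lemma follows.
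\qed

\section{Distributed Algorithm}
\label{sec:distributed}

We now combine the two procedures and prove the main result. Take $\epsilon=1/8$ in Section \ref{sec:small}, so that $\theta=2^{-63}$ and $(1-\epsilon)^3>2/3$. Let $\pi=\theta/16$.

The {\em mixed rounding} tosses a single coin. With probability $1-\pi$ it applies independent rounding to $y$. With probability $\pi$ it sets all the values $y_T(a)>\theta$ to zero and applies the procedure of Section \ref{sec:small}.

\begin{lemma}
\label{lem:mixed}
For every feasible $y$, the mixed rounding schedules each demand $a$ with probability at least $(1-1/e+2\cdot10^{-22})\,y(a)$.
\end{lemma}
\proof
By Lemmas \ref{lem:indep} and \ref{lem:small}, the probability is at least
\[
(1-\pi)\left(\Big(1-\frac1e\Big)y(a)+\frac{\theta L(a)}{11}\right)+\frac{2\pi}{3}\big(y(a)-L(a)\big).
\]
The coefficient of $L(a)$ is positive. The coefficient of $y(a)$ is at least $1-1/e+\pi/30$, and $\pi/30=2^{-67}/30>2\cdot10^{-22}$.
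\qed

\medskip
The processors cannot agree on one coin quickly, since the communication graph may have large diameter. It is enough for them to agree within clusters. We use the random shifts of Miller, Peng and Xu \cite{MPX}, and include the short proof.

\begin{lemma}
\label{lem:cluster}
Fix $0<\beta<1$. In $O(\beta^{-1}\log(m/\beta))$ rounds, every processor can choose a processor as its {\em center} so that, for each network, all its members choose the same center with probability at least $1-4\beta$. Each processor also learns a bit supplied by its center.
\end{lemma}
\proof
Each processor $a$ draws an integer $\sigma(a)\geq0$ with $\Pr[\sigma(a)\geq k]=(1-\beta)^k$. Processor $b$ chooses the $a$ with the highest score $\sigma(a)-\dist(a,b)$, breaking ties by identifier. Here $\dist$ is distance in the communication graph.

Fix a member $b$ of a network, and a processor $a$ connected to $b$. Given the other shifts, $b$ chooses $a$ exactly when $\sigma(a)\geq k$, for some $k\geq0$. Conditioned on this event, $\sigma(a)\geq k+3$ with probability $(1-\beta)^3$. In that case $a$ leads by at least $3$ at $b$, so all the neighbors of $b$ choose $a$ too. Summing over $a$, the members agree with probability at least $1-3\beta$.

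Now truncate the shifts at $\Lambda=\lceil\beta^{-1}\ln(m/\beta)\rceil$. This changes some shift with probability at most $\beta$. A processor's own score is nonnegative, so its center is within distance $\Lambda$. The centers are found in $\Lambda$ rounds, in which each processor forwards only the best candidate it has seen, with that candidate's score and bit.
\qed

\medskip
The algorithm is as follows. Solve the LP by Lemma \ref{lem:solve}, losing a factor of at most $1-10^{-23}$. Apply Lemma \ref{lem:cluster} with $4\beta=10^{-23}$, where every processor supplies an independent coin of bias $\pi$. Discard each network whose members chose different centers. What remains splits into disjoint instances, one for each center. Apply the mixed rounding to each of them, using the coin of its center.

For any fixed choice of centers, the restriction of $y$ to the remaining networks is feasible, so Lemma \ref{lem:mixed} applies to it. Each network remains with probability at least $1-10^{-23}$. The expected profit is therefore at least
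\[
(1-10^{-23})^2\,(1-1/e+2\cdot10^{-22})\,\LP\;\geq\;(1-1/e+10^{-22})\,\LP .
\]
As shown under Distributed Implementation below, both rounding procedures take a constant number of rounds. The total is thus $O(\log D/\log\log D+\log m)$. If the processors share random bits, they use these for the coin and skip Lemma \ref{lem:cluster}. This proves the main result.

\begin{theorem}
\label{thm:main}
Let $\delta=10^{-22}$. The unit height case of the throughput maximization problem on tree-networks has a randomized distributed algorithm with approximation ratio $e/(e-1)-\delta$ that takes $O(\log N)$ rounds. It uses messages of $O(M+\log N)$ bits and polynomial local computation. If the processors share $O(1)$ random bits, it takes $O(\log D/\log\log D)$ rounds.
\end{theorem}

No common coin is needed if only one of the two procedures is used.

\begin{theorem}
\label{thm:fast}
Fix $\epsilon>0$. In the unit height case on tree-networks, the following ratios can be achieved in $O(\log D/\log\log D)$ rounds, without shared randomness:
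\begin{enumerate}
\item[(i)] $e/(e-1)+\epsilon$, on every input;
\item[(ii)] $1+\epsilon$, if the networks fall into groups of at least $C\epsilon^{-14}$ copies with the same tree and the same members, where $C$ is an absolute constant.
\end{enumerate}
\end{theorem}
\proof
For (i), combine Lemmas \ref{lem:solve} and \ref{lem:indep}. For (ii), take the parameter of Section \ref{sec:small} to be a small constant multiple of $\epsilon$, so that $\theta=\Theta(\epsilon^{14})$. Choose $C$ so that the groups have size at least $1/\theta$. Averaging an optimal LP solution within each group gives an optimal solution with all values at most $\theta$. Apply Lemma \ref{lem:solve} with $Q_T=P_T\cap[0,\theta]^{A(T)}$, and then Lemma \ref{lem:small}.
\qed

\medskip\noindent
{\bf Distributed Implementation: }The {\em leader} of a network is its member with the smallest identifier. It knows $y_T$ and does the sampling for $T$. Two processors may share many networks, so we must avoid sending one message per network.

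In independent rounding, a leader tells each neighbor about just one of the networks on which it sampled that neighbor, if there is any. This takes one round.

To assign the epochs, every processor sends its neighbors a random polynomial of degree at most two over a fixed field of characteristic two. The field has at least $\ell$ elements and is large enough to hold the network identifiers. The epoch of $T$ is given by the first $\log_2\ell$ bits of its leader's polynomial, evaluated at the identifier of $T$. These values are uniform and $3$-wise independent, and each demand can compute its own values $x'_T(a)$ from them.

An epoch then takes two rounds. Each bidder sends the identifier of one network to its leader. The leader replies whether the bidder was safe and whether it was scheduled. The leader needs only $x_T$, and not $x'_T$, for this.

\medskip\noindent
{\bf Lower Bound: }Kuhn, Moscibroda and Wattenhofer \cite{KMW} proved that approximating maximum matching within a constant factor takes $\Omega(\log D/\log\log D)$ rounds on graphs of maximum degree $D$. Their bound holds for randomized algorithms with unbounded messages and a guarantee in expectation (see also \cite{CoL}). It carries over to our problem, so the round bound of Theorem \ref{thm:fast}(i) is optimal.

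\begin{theorem}
\label{thm:lower}
Every distributed algorithm with a constant approximation ratio for the unit height case needs $\Omega(\log D/\log\log D)$ rounds, even if the profits are equal and each network is a single edge.
\end{theorem}
\proof
Let $H$ be a graph of maximum degree $D$. For each node $v$ of $H$, create a single-edge network $T_v$ and a demand $a_v$ of profit $1$ that uses this edge. Let $a_v$ access the networks $T_u$ for the neighbors $u$ of $v$. Node $v$ can simulate $a_v$, using two rounds of $H$ for each round of the algorithm.

A matching of size $\nu$ in $H$ gives a solution of profit $2\nu$. Conversely, given a solution of profit $k$, take the edges $uv$ such that $a_v$ is scheduled on $T_u$. There are at least $k/2$ of them, and they form a subgraph of maximum degree two. Mark each with probability $1/2$, and keep the marked edges that are adjacent to no other marked edge. In $O(1)$ further rounds we get a matching of expected size at least $k/16$. So a constant ratio for our problem gives a constant ratio for maximum matching.
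\qed

\section{Arbitrary Heights and Line-Networks}

Lemma \ref{lem:solve} also applies to the other problems of \cite{CRS}. Suppose that $Q_T$ contains the incidence vector of every set of demands that can be scheduled together on $T$. Suppose also that, for $z\in Q_T$, we can sample such a set with marginals $z/\rho$ in polynomial time. Independent rounding then schedules $a$ with probability at least $1-e^{-y(a)/\rho}\geq(1-e^{-1/\rho})\,y(a)$. This gives the ratio $1/(1-e^{-1/\rho})+\epsilon$ in $O(\log D/\log\log D)$ rounds.

We obtain the samplers by iterated packing \cite{PP}. We maintain an explicit distribution on feasible sets and insert the demands one at a time. A demand $a$ is added to sets of total probability $z(a)/\rho$, which requires splitting at most one set. This is possible whenever $a$ fits into a random set with probability at least $z(a)/\rho$.

\subsubsection*{Arbitrary Heights on Trees}

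As in \cite{CRS}, call a demand of height $h(a)$ {\em wide} if $h(a)>1/2$, and {\em narrow} otherwise. Let $Q_T$ consist of the vectors $z\in[0,1]^{A(T)}$ whose wide part lies in $P_T$, and whose narrow part satisfies $\sum_{a\in A(f)}h(a)z(a)\leq1$ on every edge $f$. Lemma \ref{lem:polytope} samples the wide part with $\rho=1$.

For the narrow part, take $\rho=4$ and insert the demands in order of increasing apex depth. An earlier path that shares an edge with $a$ also uses the top edge of $a$ on that side. So $a$ fits if it fits on its two top edges. Write $h=h(a)$ and $\zeta=z(a)$. The expected load on a top edge is at most $(1-h\zeta)/4$. By Markov's inequality, $a$ fits with probability at least
\[
1-\frac{1-h\zeta}{2(1-h)}\geq\frac{\zeta}{4}.
\]
The inequality is linear in $\zeta$ and holds at $\zeta=0$ and $\zeta=1$. Using the wide part with probability $1/5$, and the narrow part otherwise, gives $\rho=5$.

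\subsubsection*{Line-Networks with Windows}

Here a network is a sequence of $n$ timeslots. A demand may occupy any interval of a prescribed length inside its window, and these intervals are its {\em instances}. Take a variable for each instance on $T$, and require the variables of each demand to add up to at most $1$. On each timeslot, impose the two capacity constraints used above: the variables of the wide instances add up to at most $1$, and so do the height-weighted variables of the narrow instances. Let $Q_T$ be the set of the resulting vectors of demand totals.

Insert the instances in order of starting time. An instance of value $\zeta$ and height $h$ fits if there is room on its first timeslot and no other instance of its demand is present. For wide instances, including those of unit height, take $\rho=2$. The instance fits with probability at least $1-(1-\zeta)/2-(1-\zeta)/2\geq\zeta/2$. For narrow instances, take $\rho=3$. The instance fits with probability at least
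\[
1-\frac{1-h\zeta}{3(1-h)}-\frac{1-\zeta}{3}\geq\frac{\zeta}{3},
\]
again by checking $\zeta=0$ and $\zeta=1$. Mixing the two parts with probabilities $2/5$ and $3/5$ gives $\rho=5$.

Since $1/(1-e^{-1/2})<2.55$ and $1/(1-e^{-1/5})<5.52$, we obtain the following theorem. Its ratios for line-networks remain above the sequential ratios $2$ and $5$ of Bar-Noy et al.\ \cite{BBFNS}.

\begin{theorem}
There are randomized distributed algorithms that take $O(\log D/\log\log D)$ rounds and have approximation ratio $5.52$ for tree-networks with arbitrary heights, $2.55$ for line-networks with windows and unit heights, and $5.52$ for line-networks with windows and arbitrary heights.
\end{theorem}

\end{document}
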